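\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\medskip\noindent{\bf\textit{#1:}}}
\newcommand{\step}[2]{\medskip\noindent #1.- \textsl{#2}}
\newcommand{\hyp}[2]{\medskip\noindent{\bf (#1)} \textsl{#2}}

\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lema}[defi]{Lemma}
\numberwithin{equation}{section}

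\begin{document}

\title[Generic exponential convergence]{Generic Exponential Convergence for Degenerate Integro-Differential Hamilton-Jacobi Equations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the rate of convergence in large time for Hamilton-Jacobi equations on the torus, with a uniformly convex Hamiltonian and a degenerate diffusion with constant coefficients. We prove that any nonzero diffusion matrix, even of rank one, makes the convergence exponential for an open and dense set of $C^2$ potentials. For quadratic Hamiltonians, the same holds for every unbounded symmetric L\'evy operator. No ellipticity, bracket or covering condition is assumed, and the statement is false for first-order equations. The Strong Maximum Principle is replaced by a spectral gap for the linearized equation, which holds when the optimal drift carries the noise to all directions. We show that a generic potential forces the drift to do so.
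\end{abstract}

\maketitle

\section{Introduction}

The classical approach to the large time behavior of parabolic Hamilton-Jacobi equations, due to Barles and Souganidis~\cite{BS2}, combines a gradient bound with the Strong Maximum Principle. It was extended to nonlocal equations in~\cite{BCCI,BKLT}. In~\cite{BLT}, Barles, Ley and Topp showed that the gradient bound needs no ellipticity when the Hamiltonian is coercive. Their convergence theorem, however, requires that the jumps cover all the directions in which the diffusion degenerates, and it gives no rate. It is natural to ask what happens when the noise acts in a few directions only, and how fast the solutions then converge.

For local equations with strictly convex Hamiltonians, convergence is known without ellipticity: see Fathi~\cite{Fathi} and Barles and Souganidis~\cite{BS1} for first-order equations, and Cagnetti, Gomes, Mitake and Tran~\cite{CGMT} and Ley and Nguyen~\cite{LN} for degenerate second-order ones. These theorems give no rate for the convergence of the solution. Exponential estimates for linear equations are available when the operator is elliptic, see Porretta~\cite{Porretta}, and there is a hypocoercive theory for drifts with a prescribed structure, see for instance~\cite{PR}. In our problem the drift of the linearized equation is one of the unknowns, and it may be discontinuous.

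For first-order equations the generic rate was identified recently. Du, Su and Thieullen~\cite{DST} proved Ma\~n\'e's conjecture in the $C^2$ topology: for an open and dense set of potentials, the Aubry set is a hyperbolic equilibrium or a hyperbolic periodic orbit. The rate is exponential in the first case (Iturriaga and S\'anchez-Morgado~\cite{ISM}), and the optimal rate is $1/t$ in the second (Chen and Zhu~\cite{CZ}). We know of no result on the generic rate for equations which lie between the first-order and the elliptic ones. The purpose of this article is to determine it.

We consider the equation
\begin{equation}\label{pareq}
\partial_t u-\cL u+H(x,Du)=V(x)\quad\mbox{in }\T^d\times(0,+\infty)
\end{equation}
and the ergodic problem
\begin{equation}\label{ergodic}
-\cL v+H(x,Dv)=V(x)+c\quad\mbox{in }\T^d .
\end{equation}
Here $H$ is uniformly convex in the gradient variable, and
\[
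\cL\phi=\Tr(AD^2\phi)+\I\phi,\qquad
\I\phi(x)=\frac12\int_{\R^d}[\phi(x+z)+\phi(x-z)-2\phi(x)]\,\nu(dz),
\]
where $A\geq0$ is a constant matrix and $\nu$ is a symmetric L\'evy measure.

Our main result, Theorem~\ref{main}, says that \textsl{for an open and dense set of potentials $V\in C^2(\T^d)$, the solution $v$ of~\eqref{ergodic} is unique up to a constant, and every solution of~\eqref{pareq} satisfies}
\begin{equation}\label{rate}
\|u(\cdot,t)+ct-v-k\|_\infty\leq Ce^{-\kappa t}\quad\mbox{for }t\geq1
\end{equation}
\textsl{for some $k\in\R$.} It holds for general $H$ when $\nu=0$ and $A\neq0$. For $H=\frac12|p|^2+a(x)\cdot p$, it holds as soon as $A\neq0$ or $\nu$ has infinite mass. Thus it covers $\cL=\partial^2_{x_1}$ and $\cL=-(-\partial_{x_1}^2)^s$, $0<s<1$, in every dimension. The constants $C,\kappa>0$ do not depend on the initial datum, and they are uniform under small changes of $V$ and under the addition of a small viscosity.

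Both the noise and the genericity are needed. If $\cL=0$, $H=\frac12|p|^2+a\cdot p$ with a constant $a\neq0$, and $\|V\|_\infty<|a|^2/4$, the Aubry set contains no equilibrium. By~\cite{DST,CZ}, the optimal rate is then $1/t$ on a nonempty open set of potentials. If $\cL=\partial_{x_1}^2$, $H=\frac12|p|^2$ and $V=0$, the nonconstant solutions which depend only on $(x_2,t)$ decay like $1/t$.

We also obtain two results for $H=\frac12|p|^2+a\cdot p$ with $a$ constant. When $A\neq 0$ has rank $d-1$, density holds in $C^\infty$ (Corollary~\ref{corank}). When the jumps generate a dense subgroup of $\T^d$, which for $A=0$ is the covering condition of~\cite{BLT}, estimate~\eqref{rate} holds for every $V$ which is not invariant in some direction (Corollary~\ref{dense}). A single pair of jumps $\pm z$ is enough for this.

The proof has two parts. In the first one we study the adjoint of the linearized equation, as in the method of Evans~\cite{Evans}, see also~\cite{CGMT}. Assume that the values of the optimal drift $b=H_p(x,Dv)$ at points connected by the noise do not lie in a hyperplane. This resembles the nondegeneracy condition of velocity averaging~\cite{LPT}, but we need it only on a set charged by the Mather measures. We prove that the adjoint equation then contracts exponentially in $L^q$ for some $q>1$ (Theorem~\ref{criterion}). Semiconcavity bounds $\dv b$ from above, and this controls the powers $\rho^s$ of a solution $\rho$. Powers close to $1$ rule out concentrations, which gives an inequality of Lasota-Yorke type~\cite{LY}. Powers close to $0$ rule out oscillations. For concentrations we use a quantitative form of a principle of De Philippis and Rindler~\cite{DPR} and Gennaioli and Rindler~\cite{GR}, whose proof follows the heat flow method of~\cite{GR}.

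In the second part we show that this condition on the unknown drift is generic. If $b$ stays in a hyperplane, differentiating~\eqref{ergodic} shows that one component of $DV$ is a smooth function of $x$, of $Dv$ and of its derivatives in the diffusive directions. But along the noise these quantities are more regular than the gradient of a typical $C^2$ function, which is a contradiction. Since $v$ is only semiconcave and the Mather measure may a priori be singular, most of the work consists in justifying this computation.

We point out the limits of these results. The operator $\cL$ is symmetric and translation invariant, the rate $\kappa$ is not explicit, and density in $C^\infty$ is left open outside Corollaries~\ref{dense} and~\ref{corank}.

\bigskip

\noindent{\bf Basic notation and organization of the paper.}
Solutions of Hamilton-Jacobi equations are continuous viscosity solutions. Functions and measures on $\T^d$ are identified with periodic ones on $\R^d$. We write $\delta_zf=f(\cdot+z)-f$, $\cL_\eps=\cL+\eps\Delta$ and
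\[
\cE_\eps(f,g)=-\int_{\T^d}f\,\cL_\eps g=\int_{\T^d}\Big[(A+\eps I)Df\cdot Dg+\frac12\int\delta_zf\,\delta_zg\,\nu(dz)\Big]dx,
\]
with $\cE_\eps(f)=\cE_\eps(f,f)$. We denote by $E$ the range of $A$, and by $G$ the closed subgroup of $\T^d$ generated by the support of $\nu$. The mean of $f$ over $\T^d\times[0,T]$ is $\av f$, the time $T$ being clear from the context. We fix a smooth radial probability density $\gamma$ which is positive exactly on the open unit ball, and set $\gamma_r=r^{-d}\gamma(\cdot/r)$.

Section~\ref{secbasic} contains the basic estimates. In Section~\ref{secadj} we prove exponential convergence under the nondegeneracy condition, and in Section~\ref{secgen} we prove that this condition is generic. Two technical lemmas are proved in the Appendix.

\section{Semiconcavity and its consequences.}\label{secbasic}

The following assumptions are in force throughout the paper.

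\hyp{L}{The matrix $A$ is constant, symmetric and nonnegative. The measure $\nu\geq0$ on $\R^d\setminus\{0\}$ is even, and $\int1\wedge|z|^2\,\nu(dz)<\infty$.}

\hyp{H}{$H\in C^\infty(\T^d\times\R^d)$, and there exist $\theta,C>0$ such that
\[
H_{pp}\geq\theta I,\qquad|H_{xp}|\leq C,\qquad|H_{xx}|\leq C(1+|p|).
\]}

Under these assumptions, comparison, existence and stability for~\eqref{pareq} are classical, see~\cite{BI}, and comparison gives the uniqueness of $c$ in~\eqref{ergodic}.

\subsection{Regularized problems.}
For $\eps\in[0,1]$ and $W\in C^2(\T^d)$ we consider
\begin{equation}\label{reg}
\partial_tu-\cL_\eps u+H(x,Du)=W .
\end{equation}
We say that the problem is \textsl{regularized} if $\eps>0$ and both $W$ and the initial datum are smooth.

\begin{lema}\label{semi}
The solution of a regularized problem is smooth and satisfies
\[
D^2u(\cdot,t)\leq C(1+1/t)I,\qquad|Du(\cdot,t)|\leq C(1+1/t),
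\]
where $C$ depends only on $H$ and $\|W\|_{C^2}$. The associated ergodic problem has a smooth solution $w$ with $D^2w\leq CI$ and $|Dw|\leq C$.
\end{lema}

\pf{Proof}
Let $M(t)$ be the maximum over $\T^d$ of the largest eigenvalue of $D^2u(\cdot,t)$. By periodicity, $|Du|\leq\sqrt d\,M$. We differentiate~\eqref{reg} twice in the direction of an eigenvector at a maximum point and use (H). This gives $M'\leq-\theta M^2+C(1+M)$, hence the estimates and the global existence of a smooth solution. The same computation applies to the stationary discounted equation, and we let the discount tend to $0$.
\qed

\medskip

We now fix $V\in C^2(\T^d)$, and a solution $v$ of~\eqref{ergodic} which is the uniform limit of ergodic solutions $w_n$ of regularized problems with $\eps_n\to0$ and $W_n\to V$ in $C^2$. Then $v$ is semiconcave, $Dw_n\to Dv$ a.e., and~\eqref{ergodic} also holds in the sense of distributions. Let $\cD$ be the set where $v$ is differentiable. Recall that $Dv$ is continuous relative to $\cD$. On $\cD$ we set
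\begin{gather*}
b=H_p(\cdot,Dv),\qquad L\phi=\cL\phi-b\cdot D\phi,\\
K_r(x)=1+r^{-1}\sup\{|Dv(y)-Dv(x)|:\ y\in\cD,\ |y-x|\leq r\}.
\end{gather*}
We also write $v_r=v*\gamma_r$, $b_r=H_p(\cdot,Dv_r)$ and
\[
\ell(x,p)=p\cdot H_p(x,p)-H(x,p)+V(x)+c .
\]
Convolving~\eqref{ergodic} with $\gamma_r$, we see that, boundedly and at every point of $\cD$,
\begin{equation}\label{limr}
b_r\to b\quad\mbox{and}\quad Lv_r\to-\ell(\cdot,Dv)\quad\mbox{as }r\to0 .
\end{equation}

\subsection{Mather measures.}
A compactly supported probability measure on $\T^d\times\R^d$ is \textsl{closed} if $\cL\phi(x)-H_p(x,p)\cdot D\phi(x)$ has integral zero for every smooth $\phi$. A \textsl{Mather measure} is the projection on $\T^d$ of a closed measure for which $\ell$ has integral zero, see~\cite{Mane,Gomes,MT}. The estimate in the next lemma goes back to Evans and Gomes~\cite{EG} in the first-order case.

\begin{lema}\label{mather}
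The integral of $\ell$ against a closed measure is nonnegative. If it vanishes, the measure is carried by the graph of $Dv$ over $\cD$. A probability measure $\mu$ is a Mather measure if and only if $\mu(\cD)=1$ and $\int L\phi\,d\mu=0$ for all smooth $\phi$. In this case
\begin{equation}\label{Kr}
\int K_r^2\,d\mu\leq C\quad\mbox{for all }r>0 .
\end{equation}
\end{lema}

\pf{Proof}
Let $Q_r(x,p)=\int|Dv(y)-p|^2\gamma_r(x-y)\,dy$. For bounded $p$ and $|y-x|\leq r$, uniform convexity and Young's inequality give
\[
H(y,Dv(y))\geq H(y,p)+H_p(x,p)\cdot(Dv(y)-p)+\tfrac\theta4|Dv(y)-p|^2-Cr^2 .
\]
Since $\gamma$ is even and $H(\cdot,p)-V$ is $C^2$, we deduce from~\eqref{ergodic} that
\begin{equation}\label{key}
\cL v_r(x)-H_p(x,p)\cdot Dv_r(x)+\ell(x,p)\geq\tfrac\theta4Q_r(x,p)-Cr^2 .
\end{equation}
The subgradients of a convex function on a ball are bounded by a multiple of the mean of the norm of its gradient on the double ball. We apply this to $y\mapsto C|y-x|^2+p\cdot y-v(y)$ and get
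\begin{equation}\label{supgrad}
|p'-p|\leq C\big(r+Q_r(x,p)^{1/2}\big)\quad\mbox{if }p'\in D^+v(y),\ |y-x|\leq r/4 .
\end{equation}
Integrating~\eqref{key} against a closed measure proves the first claim. If $\ell$ has integral zero, then $Q_r$ has integral $O(r^2)$, and~\eqref{supgrad} gives the graph property and~\eqref{Kr}. Conversely, if $\mu(\cD)=1$ and $\int L\phi\,d\mu=0$ for all $\phi$, then $\int\ell(x,Dv)\,d\mu=0$ by~\eqref{limr}.
\qed

\subsection{The adjoint equation.}
For $\eta\in(0,1]$, we say that the equation
\begin{equation}\label{adj}
\partial_t\rho=\cL_\eps\rho+\dv(B\rho)\quad\mbox{in }\T^d\times[0,T]
\end{equation}
is \textsl{$\eta$-admissible} if $B(x,t)=H_p(x,Du(x,T'-t))$, where $T'\geq T+1$ and $u$ solves a regularized problem with $\eps\leq\eta$ and $\|W-V\|_{C^2}\leq\eta$. Restriction to a time subinterval preserves admissibility. By Lemma~\ref{semi}, there is $\Lambda$, depending only on $H$ and $V$, such that
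\[
|B|\leq\Lambda,\qquad\dv B\leq\Lambda .
\]
Equation~\eqref{adj} preserves mass and positivity. For a positive solution and $s>0$, $s\neq1$, we have
\begin{equation}\label{power}
\partial_t\rho^s-\cL_\eps\rho^s-\dv(B\rho^s)=(s-1)(\rho^s\dv B-\Gamma_s),
\end{equation}
where $\Gamma_s=(\cL_\eps\rho^s-s\rho^{s-1}\cL_\eps\rho)/(s-1)\geq0$. Moreover
\begin{equation}\label{diss}
\int\Gamma_s\,dx=\frac s{s-1}\,\cE_\eps(\rho^{s-1},\rho)\geq\frac4s\,\cE_\eps(\rho^{s/2}),
\end{equation}
because $\int dr\int r^{s-2}dr\geq(\int r^{s/2-1}dr)^2$ on every interval. For $q>1$, \eqref{power} gives
\begin{equation}\label{growth}
\|\rho(t)\|_q\leq e^{\Lambda t}\|\rho(0)\|_q .
\end{equation}

\begin{lema}\label{occup}
Consider $\eta_n$-admissible equations on $[0,T_n]$ with drifts $B_n$, where $\eta_n\to0$ and $T_n\to\infty$. Let $m_n(\cdot,t)$ be probability densities which solve them up to a source term $f_n$ with $\av{|f_n|}\to0$. Then there is a Mather measure $\mu$ such that, along a subsequence,
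\[
\av{\phi(x,B_n)\,m_n}\to\int\phi(x,b)\,d\mu\quad\mbox{for every continuous }\phi .
\]
\end{lema}

\pf{Proof}
Let $U_n(x,t)=u_n(x,T_n'-t)$. Every limit of the laws of $(x,DU_n)$ under $m_n\,dx\,dt/T_n$ is closed. Moreover
\[
\frac d{dt}\int U_nm_n=-\int\big(B_n\cdot DU_n-H(x,DU_n)+W_n\big)m_n+\int U_nf_n .
\]
The last term is bounded by $C\int|f_n|\,dx$, since $\int f_n\,dx=0$ and $|DU_n|\leq C$. By comparison with an ergodic solution, $U_n(\cdot,T_n)-U_n(\cdot,0)=c_nT_n+O(1)$, and $c_n\to c$ by stability. Hence $\av{\ell(x,DU_n)m_n}\to0$, and Lemma~\ref{mather} applies.
\qed

\section{Exponential convergence - adjoint method.}\label{secadj}

For $e=(e_0,\dots,e_d)\in E^{d+1}$, let $\cN(e)$ be the set of points $x\in\T^d$ such that
\[
b\big((x+\{e_0,\dots,e_d\}+G)\cap\cD\big)+E
\]
is contained in no affine hyperplane of $\R^d$. This set is analytic, hence universally measurable. The nondegeneracy condition is the following one.

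\hyp{ND}{For every Mather measure $\mu$, we have $\limsup_{e\to0}\mu(\cN(e))>0$.}

\medskip

When $A=0$, it means that $\mu(\cN(0))>0$.

\begin{defi}
The potential $V$ is exponentially stable if there exist $\eta,\kappa,C>0$ such that, whenever $0\leq\eps<\eta$ and $\|W-V\|_{C^2}<\eta$, the ergodic solution of~\eqref{reg} is unique up to a constant and all solutions of~\eqref{reg} converge to it as in~\eqref{rate}.
\end{defi}

Such potentials form an open subset of $C^2(\T^d)$. This section is devoted to the following criterion.

\begin{teo}\label{criterion}{\bf (Exponential convergence)}
Assume (ND). Assume also that the Mather measure is unique, or that $G=\T^d$. Then $V$ is exponentially stable.
\end{teo}

We use (ND) in the following way. Let $x_0\in\cN(e)$. There are $g_0,\dots,g_k\in\{e_0,\dots,e_d\}+G$, with $y_i=x_0+g_i\in\cD$, and a basis of $\R^{1+d}$ of the form
\begin{equation}\label{basis}
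\beta_i=(1,-b(y_i))\ \mbox{ for }0\leq i\leq k,\qquad\beta_i\in\{0\}\times E\ \mbox{ for }k<i\leq d .
\end{equation}
For each $\sigma>0$ there is $r>0$ such that
\begin{equation}\label{near}
|b-b(y_i)|\leq\sigma\quad\mbox{on }\cD\cap\bar B_{3r}(y_i),\quad 0\leq i\leq k .
\end{equation}

\subsection{Absence of concentration.}

\begin{prop}\label{LY}
Assume (ND). There exist $q\in(1,2]$ and $\eta,\kappa,C>0$ such that all solutions of $\eta$-admissible equations satisfy
\begin{equation}\label{eqLY}
\|\rho(t)\|_q\leq Ce^{-\kappa t}\|\rho(0)\|_q+C\|\rho(0)\|_1 .
\end{equation}
\end{prop}

\pf{Proof}
It is enough to consider smooth positive solutions of mass $1$. By~\eqref{growth} and iteration, it suffices to find $n$ such that, with $q=1+1/n$, every such solution of a $\frac1n$-admissible equation on $[0,n]$ satisfies
\[
\min_{[0,n]}\|\rho(t)\|_q\leq n\qquad\mbox{or}\qquad\|\rho(n)\|^q_q\leq e^{-1}\|\rho(0)\|_q^q .
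\]
We argue by contradiction and take a counterexample for each $n$. We omit the index $n$ when possible.

\step1{A concentrating sequence.}
Set $Z(t)=\int\rho^q dx$ and $m=\rho^q/Z$. By~\eqref{power}, $nZ'/Z=\int(m\dv B-\Gamma_q/Z)\,dx$. Therefore
\begin{equation}\label{budget}
\av{(\Lambda-\dv B)m}+\av{\Gamma_q/Z}\leq\Lambda+1,
\end{equation}
and both integrands are nonnegative. It follows that $m$ solves~\eqref{adj} up to a source $f$ with $\av{|f|}\leq C/n$. We pass to a subsequence and take the Mather measure $\mu$ given by Lemma~\ref{occup}. By~\eqref{diss}, and since $m^{1/q}\leq\rho/n$,
\begin{equation}\label{conc}
\frac1n\int_0^n\cE_\eps(\sqrt m)\,dt\leq C,\qquad\av{m\wedge R}\leq R/n\quad\mbox{for }R\geq1 .
\end{equation}

\step2{Translations by jumps.}
Call a sequence $(g^n)$ in $G$ \textsl{good} if
\[
\lim_{N\to\infty}\limsup_{n\to\infty}\av{m\one_{\{m(\cdot+g^n)<m/N\}}}=0 .
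\]
On the set $\{m(\cdot+z)<m/N\}$ we have
\[
\frac q{q-1}\,\frac{\delta_z\rho\;\delta_z\rho^{q-1}}Z\geq m\,(1-N^{-1/q})(n+1)(1-N^{-1/(n+1)}),
\]
and the coefficient of $m$ tends to $(1-1/N)\log N$. By~\eqref{diss} and~\eqref{budget}, every set of positive $\nu$-measure thus contains a good sequence.

Sums of good sequences are good. Indeed, if $m(x+g+g')<m(x)/(NN')$, then either $m(x+g)<m(x)/N$, or both $m(x)\leq Nm(x+g)$ and $m(x+g+g')<m(x+g)/N'$. We let $N'\to\infty$ and then $N\to\infty$. Since $\nu$ is even, we conclude that every nonempty open subset of $G$ contains a good sequence.

\step3{Removing the diffusion.}
We claim that, for every $\alpha>0$, there are smooth vector fields $J=J_n$ in the variables $(t,x)$ such that, for $n$ large,
\begin{equation}\label{current}
\av{|J-(1,-B)m|}\leq\alpha,\qquad\sup_t\int|J|\,dx+\av{|\dv_{t,x}J|}\leq C_\alpha .
\end{equation}
The operator $\cR=\lambda(\lambda-\cL_\eps)^{-1}$ is the convolution with a probability measure, which tends weakly to the Dirac mass at $0$ as $\lambda\to\infty$, uniformly in $\eps$. Let $J=\cR((1,-B)m)$. Then $\dv_{t,x}J=\lambda(\cR m-m)+\cR f$, which gives the second bound.

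By Plancherel's theorem, $\|\cR\sqrt m-\sqrt m\|_2^2\leq\cE_\eps(\sqrt m)/\lambda$. Also $\cR m\geq(\cR\sqrt m)^2$, and $\cR m$ has mass $1$. Hence $\av{|\cR m-m|}=2\av{(m-\cR m)_+}\leq C\lambda^{-1/2}$. Thus the first quantity in~\eqref{current} is at most
\[
2\av{|B-b_r|m}+\av{|\cR(b_rm)-b_r\cR m|}+C\lambda^{-1/2}.
\]
The first term tends to $2\int|b-b_r|\,d\mu$. We take $r$ small and then $\lambda$ large.

\step4{The local estimate.}
Let $x_0\in\cN(e)$ and take the basis~\eqref{basis}. For a matrix $F$ with rows $F_i=\sum_jF_{ij}\beta_j$, set
\[
\varphi(F)=\min_i\Big(F_{ii}-\sum_{j\neq i}|F_{ij}|\Big).
\]
This function is concave and positively $1$-homogeneous, and $F$ is invertible if $\varphi(F)>0$. Choose $\sigma$ such that vectors of length at most $\sigma$ have $\ell^1$ norm at most $1/2$ in this basis, and take $r$ as in~\eqref{near}. We claim that
\begin{equation}\label{local}
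\av{\one_{B_r(x_0)}\min_{i\leq k}m(\cdot+g_i^n)}\to0\quad\mbox{whenever }|g_i^n-g_i|\leq r .
\end{equation}

Let $0\leq\zeta\leq1$ be a cutoff function with compact support in $B_{2r}(x_0)\times(0,n)$, equal to $1$ on $B_r(x_0)\times[1,n-1]$, with derivatives bounded independently of $n$. Define $F_i=\zeta J(\cdot+g_i^n)$ for $i\leq k$, and $F_i=\zeta m(\cdot+g_0^n)\beta_i$ for $i>k$. By~\eqref{conc} and~\eqref{current}, $\sup_t\int|F|\,dx$ and $\av{|\dv F|}$ are bounded in terms of $\alpha$.

Set $M=\frac12\zeta\min_im(\cdot+g_i^n)$. By~\eqref{near} and Lemma~\ref{occup},
\[
\av{\one_{\bar B_{3r}(y_i)}(|B-b(y_i)|-\sigma)_+\,m}\to0 .
\]
Together with~\eqref{current}, this gives $\varphi(F)\geq M-\omega$, where $\omega\geq0$ and $\av\omega\leq C\alpha+o(1)$. Lemma~\ref{heat} provides $R\geq 1$, independent of $n$, such that $\av{(\varphi(F)-R)_+}\leq\av\omega+\alpha$. Hence
\[
\av M\leq\av{M\wedge R}+2\av\omega+\alpha\leq C\alpha+o(1)
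\]
by~\eqref{conc}. Since $\alpha$ is arbitrary, \eqref{local} follows.

\step5{Conclusion.}
By~\eqref{conc}, for $e_j\in E$,
\[
\av{m\one_{\{m(\cdot+e_j)<m/4\}}}\leq4\av{|\delta_{e_j}\sqrt m|^2}\leq C_0|e_j|^2 .
\]
By (ND), we can fix $e$ with $\mu(\cN(e))>C_0\sum_j|e_j|^2$. Some finite union $O$ of the balls $B_r(x_0)$ of Step 4 satisfies the same inequality. For each of these balls and each $i$, Step 2 gives $g_i^n$, within distance $r$ of $g_i$, such that $g_i^n-e_{j(i)}$ is good for some index $j(i)$. On this ball, at the points where $m(\cdot+e_j)\geq m/4$ for all $j$, we have
\[
m\leq4N\min_im(\cdot+g_i^n)+4\sum_im(\cdot+e_{j(i)})\one_{\{m(\cdot+g_i^n)<m(\cdot+e_{j(i)})/N\}} .
\]
We take means, and let $n\to\infty$ and then $N\to\infty$. We obtain $\mu(O)\leq\liminf\av{\one_Om}\leq C_0\sum_j|e_j|^2$, which is a contradiction.
\qed

\subsection{The limit equation.}
We keep the exponent $q$ of Proposition~\ref{LY}. By a \textsl{limit solution} we mean a weakly continuous curve $(\rho(t))_{t\geq0}$ of probability densities, bounded in $L^q$, which solves $\partial_t\rho=\cL\rho+\dv(b\rho)$ in the sense of distributions.

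\begin{prop}\label{limit}
Assume (ND) and that the Mather measure is unique. Then it has a density in $L^q$, and every limit solution converges to this density in $L^1$ as $t\to\infty$.
\end{prop}

\pf{Proof}
We use the commutator method of DiPerna and Lions~\cite{DL}. Since $\dv b$ may have a singular part, we need a weighted estimate first.

\step1{A weighted estimate.}
Let $\rho$ be a limit solution. By semiconcavity,
\[
-C_0r^2\leq v-v_r\leq Cr^2+r\,Q_r(\cdot,Dv)^{1/2}\quad\mbox{on }\cD .
\]
Set $y(t)=C_0+r^{-2}\int(v-v_r)\rho\,dx$ and $Y(t)=r^{-2}\int Q_r(x,Dv)\rho\,dx$. Then $0\leq y\leq C(1+Y)^{1/2}$. By~\eqref{limr}, $\frac d{dt}\int v\rho=-\int\ell(x,Dv)\rho$, so~\eqref{key} gives $y'\leq C-\theta Y/4$. Hence $y(t)\leq C(1+1/t)$. Integrating once more and using~\eqref{supgrad}, we get
\begin{equation}\label{weighted}
\sup_{r>0}\int_{t_0}^{t_1}\!\!\int K_r^2\,\rho\,dx\,dt<\infty\quad\mbox{for }0<t_0<t_1 .
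\end{equation}

\step2{Contraction in $L^1$.}
The function $\rho_r=\rho*\gamma_r$ solves the equation with the smooth drift $b_r$ and the source
\[
f_r(x,t)=\int(b(y)-b_r(x))\cdot D\gamma_r(x-y)\rho(y,t)\,dy-\rho_r(x,t)\dv b_r(x).
\]
This source is bounded by $C$ times the mean of $K_{2r}\rho$ over $B_r(x)$. By~\eqref{weighted} and H\"older's inequality, it is bounded in $L^{2q/(q+1)}(\T^d\times(t_0,t_1))$. It tends to $0$ at the Lebesgue points of $\rho(t)$ where $Dv$ is differentiable relative to $\cD$, hence a.e.\ by Alexandrov's theorem. Thus $f_r\to0$ in $L^1(\T^d\times(t_0,t_1))$.

We conclude that the $L^1$ distance between two limit solutions is nonincreasing on $(0,\infty)$. In particular, $\|\rho(t+h)-\rho(t)\|_1$ is bounded by its mean over the times in $(t/2,t)$, so $\rho$ is right-continuous in $L^1$ at each $t>0$.

\step3{The limit semigroup.}
Given a density $f\in L^q$, we solve~\eqref{adj} with the drift $H_p(x,Dw_n)$ and the initial datum $f$. Every weak limit as $n\to\infty$ is a limit solution satisfying~\eqref{growth} and~\eqref{eqLY}. By~\eqref{growth} and the uniform convexity of $L^q$, it is strongly continuous at $t=0$. By Step 2 it is therefore unique, and we call it $P_tf$. The operators $P_t$ extend to a strongly continuous Markov semigroup on $L^1$, and $\rho(t+1)=P_t\rho(1)$ for every limit solution.

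We now use Komorn\'\i k's theorem~\cite{Kom}. Let $P$ be a Markov operator on $L^1$, and assume that the distance from $P^nf$ to a fixed weakly compact set tends to $0$ for every density $f$. Then there are densities $f_1,\dots,f_N$ with disjoint supports, permuted by $P$, and bounded linear forms $\lambda_i$, such that $\|P^n(f-\sum_i\lambda_i(f)f_i)\|_1\to0$ for all $f$.

By~\eqref{eqLY}, this applies to $P_1$. Thus $\lim_nP_{N!\,n}$ is a projection onto the span of the $f_i$, and it commutes with $P_t$. For $t\leq N!$, the restriction of $P_t$ to this span has the Markov inverse $P_{N!-t}$, so it permutes the $f_i$. By continuity in $t$, it fixes them. Hence $P_tf$ converges to a stationary density, which lies in $L^q$ by~\eqref{eqLY}. By Lemma~\ref{mather}, this density is the Mather measure.
\qed

\subsection{Absence of oscillation.}

\begin{prop}\label{gap}
Under the assumptions of Theorem~\ref{criterion}, there exist $\eta,T>0$ such that $\|\rho(T)\|_q\leq\frac12\|\rho(0)\|_q$ for every solution with mean zero of an $\eta$-admissible equation on $[0,T]$.
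\end{prop}

\pf{Proof}
Otherwise there are solutions $\rho_n$ with mean zero of $\frac1n$-admissible equations such that $\|\rho_n(0)\|_q=1$ and $\|\rho_n(2n^2)\|_q>1/2$. We pass freely to subsequences.

\step1{Two almost disjoint solutions.}
By~\eqref{eqLY}, for $n$ large and $t\leq n^2$, we have $\|\rho_n(t)\|_q\leq C$ and $\|\rho_n(t)\|_1\geq1/C$. The $L^1$ norm is nonincreasing, so it drops by at most $1/n$ on some subinterval of $[0,n^2]$ of length $n$. At the beginning of this interval, we restart the equation from the positive and negative parts of $\rho_n$, normalized to have mass $1$. We obtain solutions $\rho_n^\pm\geq0$, bounded in $L^q$, with $\int\rho_n^+\wedge\rho_n^-\,dx\leq C/n$.

Comparing $b$ with $b_r$, we see from Lemma~\ref{occup} and the $L^q$ bound that $\av{|B_n-b|\rho_n^\pm}\to0$. We can therefore restrict to a further subinterval, renamed $[0,T_n]$, with $T_n\to\infty$ and
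\[
\omega_n:=\frac1n+\int_0^{T_n}\!\!\int|B_n-b|(\rho_n^++\rho_n^-)\,dx\,dt\to0 .
\]
Then $\rho_n^\pm$ converge weakly to limit solutions $\rho^\pm$.

\step2{Small powers.}
Choose $s=s_n\to0$ so slowly that $\omega_n^s\to0$, and set $\chi_n^\pm=(\rho_n^\pm)^s$. From now on, all norms are local in time. These functions are bounded in $L^4$, and we call $\chi^\pm$ their weak limits. By H\"older's inequality,
\begin{equation}\label{prod}
\chi_n^+\chi_n^-\to0\ \mbox{ in }L^1,\qquad(B_n-b)\chi_n^\pm\to0\ \mbox{ in }L^2 .
\end{equation}
Since $\rho\leq N\rho^s+N^{1-q}\rho^q$ for all $N\geq1$, we have $\chi^\pm>0$ a.e.\ on $\{\rho^\pm>0\}$.

We drop the sign $\pm$. Integrating~\eqref{power} and using $0\leq\int\chi_n\,dx\leq1$, we find that $\Gamma_s$ and $(\Lambda-\dv B_n)\chi_n$ are bounded in $L^1$. The same holds with the exponent $2s$, so~\eqref{diss} gives $\int\cE_\eps(\chi_n)\,dt\leq Cs\to0$. This has two consequences. First,
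\begin{equation}\label{inv}
\partial_{e'}\chi_n\to0\quad\mbox{and}\quad\delta_g\chi_n\to0\quad\mbox{in }L^2,\quad\mbox{for }e'\in E,\ g\in E+G',
\end{equation}
where $G'$ is a subgroup of $G$ which contains $\nu$-a.e.\ $z$, and is therefore dense in $G$. Second, $\cL_\eps\chi_n\to0$ in $H^{-1}$.

By Murat's lemma~\cite{Murat}, a sequence which is bounded in $W^{-1,4}$, and is the sum of a sequence compact in $H^{-1}$ and a sequence bounded in $L^1$, is compact in $H^{-1}_{loc}$. By~\eqref{power} and~\eqref{prod}, this applies to $\partial_t\chi_n-\dv(b\chi_n)$. Setting $\psi_n=\chi_n-\chi$, translating and using~\eqref{inv}, we get
\begin{equation}\label{transport}
\partial_t\psi_n-\dv(b(\cdot+g)\psi_n)\to0\quad\mbox{in }H^{-1}_{loc},\quad\mbox{for }g\in E+G' .
\end{equation}

\step3{Strong convergence near $\cN(e)$.}
Let $x_0\in\cN(e)$, and take~\eqref{basis} and~\eqref{near}. Let $\zeta$ be smooth with compact support in $B_r(x_0)\times(0,\infty)$. We use~\eqref{transport} with $g$ close to $g_i$ for $i\leq k$, and~\eqref{inv} for $i>k$. This gives
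\[
\|\beta_i\cdot\nabla_{t,x}(\zeta\psi_n)\|_{H^{-1}}\leq\sigma\|\zeta\psi_n\|_2+o(1),\qquad0\leq i\leq d .
\]
The $\beta_i$ form a basis and $\zeta\psi_n\to0$ in $H^{-1}$. Hence $\|\zeta\psi_n\|_2\leq C\sigma\|\zeta\psi_n\|_2+o(1)$, where $C$ depends only on the basis. For $\sigma$ small we conclude that $\zeta\psi_n\to0$ in $L^2$. By~\eqref{prod}, $\chi^+\chi^-=0$ a.e.\ on $O\times(0,\infty)$, for some open set $O\supset\cN(e)$.

\step4{Conclusion.}
Take a Mather measure $\mu$ and $e$ such that $\mu(\cN(e))>0$. If $\mu$ is the only Mather measure, Proposition~\ref{limit} shows that $\rho^+\rho^->0$ on a subset of $O\times(0,\infty)$ of positive measure. If $G=\T^d$, then $\chi^\pm$ do not depend on $x$ by~\eqref{inv}, so they are positive a.e. Both conclusions contradict Step 3.
\qed

\pf{Proof of Theorem~\ref{criterion}}
By Proposition~\ref{gap} and~\eqref{growth}, solutions with mean zero of $\eta$-admissible equations decay exponentially in $L^q$, with uniform constants.

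Let $u^0,u^1$ solve the same regularized problem, with $\eps\leq\eta$ and $\|W-V\|_{C^2}\leq\eta$. Restarting at time $1$ and adding constants, we may assume by Lemma~\ref{semi} that $|u^1-u^0|\leq C$. Let $u^\lambda$ be the solution with initial datum $(1-\lambda)u^0(\cdot,0)+\lambda u^1(\cdot,0)$. Then $\phi=\partial_\lambda u^\lambda$ solves the linearized equation, and $|\phi|\leq C$. If $\rho$ solves the admissible equation built from $u^\lambda$ with $T'=T+1$, then
\[
\int\phi(x,T+1)\rho(x,0)\,dx=\int\phi(x,1)\rho(x,T)\,dx .
\]
By duality, $\phi(\cdot,t)$ minus its mean decays exponentially in $L^1$. Integrating in $\lambda$, the same is true of $u^1-u^0$. This function is uniformly Lipschitz in $x$, so interpolation gives
\[
\osc\,(u^1-u^0)(\cdot,t)\leq Ce^{-\kappa t}\quad\mbox{for }t\geq1 .
\]
By stability, this extends to $\eps=0$, to $W\in C^2$ and to continuous initial data. It implies the uniqueness of the ergodic solution up to a constant. By comparison, the maximum of $u^1-u^0$ is nonincreasing and its minimum is nondecreasing. They have a common limit $k$, and~\eqref{rate} follows.
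\qed

\begin{cor}\label{dense}
Let $G=\T^d$ and $H=\frac12|p|^2+a\cdot p$ with $a\in\R^d$. If $V\in C^2(\T^d)$ and $\xi\cdot DV\not\equiv0$ for every $\xi\neq0$, then $V$ is exponentially stable.
\end{cor}

\pf{Proof}
If $\cN(0)\neq\T^d$, then $\xi\cdot Dv$ is constant for some $\xi\neq0$. By periodicity the constant is $0$, and~\eqref{ergodic} gives $\xi\cdot DV\equiv0$. Hence (ND) holds.
\qed

\section{Application: large time behavior for generic potentials.}\label{secgen}

In this section we assume one of the following conditions.

\hyp{G1}{$A\neq0$ and $\nu=0$.}

\hyp{G2}{$H=\frac12|p|^2+a(x)\cdot p$ with $a$ smooth, and either $A\neq0$ or $\nu(\R^d)=\infty$.}

\medskip

We can now state our main result.

\begin{teo}\label{main}{\bf (Generic exponential convergence)}
Assume (L), (H), and (G1) or (G2). Then the exponentially stable potentials form an open and dense subset of $C^2(\T^d)$. Moreover, for a residual set of potentials, the Mather measure is unique and has a density in $L^q$ for some $q>1$.
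\end{teo}

\subsection{Two generic properties.}
The Mather measure is unique for a residual set of potentials. This is Ma\~n\'e's argument~\cite{Mane}, which we recall. By Lemmas~\ref{mather} and~\ref{occup}, $-c(V)$ is the minimum over closed measures of the integral of $p\cdot H_p-H+V$. So $c$ is convex and Lipschitz. For each trigonometric monomial $\phi$, the potentials at which $c$ is differentiable in the direction $\phi$ form a dense $G_\delta$ set. For these potentials, all Mather measures give the same integral to $\phi$. The argument works in $C^2$ and in $C^\infty$.

For the second property we fix a unit vector $\tau$ and probability measures $\nu_k$ on $\bar B_{1/k}$, which depend only on $\cL$.

If $A\neq0$, we choose coordinates on $E$ in which $\Tr(AD^2)$ is the Laplacian $\Delta_E$, and we write $D_E$ for the gradient in these coordinates. We take for $\tau$ the first coordinate direction, and for $\nu_k$ the uniform measure on the segment $[0,1/k]\tau$.

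If $A=0$, then $\nu$ has infinite mass. By compactness of the sphere we can choose $\tau$ such that every open cone containing $\tau$ has infinite mass. Reducing to $1$ the mass of each larger atom leaves $\nu$ infinite near the origin. We restrict the resulting measure to an annulus of mass at least $k^2$ in $B_{1/k}$ and normalize it. This gives $\nu_k\leq k^{-2}\nu$, with atoms of mass at most $k^{-2}$.

We say that $V$ is \textsl{rough} if there is $c_0>0$ such that, for infinitely many $k$,
\begin{equation}\label{rough}
\nu_k\{z:\ |\xi\cdot\delta_z(D^2V\tau)(x)|>k^{-1/3}\}\geq c_0\quad\mbox{for all }x\in\T^d,\ |\xi|=1 .
\end{equation}
Rough potentials are residual in $C^2$, by Lemma~\ref{roughlemma}. We are going to prove (ND) for a rough potential with a unique Mather measure.

\subsection{Calculus with respect to the Mather measure.}
From now on $V$ has a unique Mather measure $\mu$. We set
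\[
p=Dv,\qquad p_r=Dv_r,\qquad[\phi]^2=\iint|\delta_z\phi|^2\,d\mu\,\nu(dz).
\]

Let $\mu_n$ be the invariant density of~\eqref{adj} with drift $B_n=H_p(x,Dw_n)$. Then $\cE_{\eps_n}(\log\mu_n,\mu_n)=\int\mu_n\dv B_n\leq\Lambda$, and $\mu_n\rightharpoonup\mu$ by Lemma~\ref{occup}. Fisher information and relative entropy are lower semicontinuous. Hence $D_E\mu=h_E\,\mu$ with $h_E\in L^2(\mu)$. Also, for $\nu$-a.e.\ $z$, the measure $\mu(\cdot+z)$ is equivalent to $\mu$, and its density $j_z$ satisfies
\begin{equation}\label{hell}
\iint(\sqrt{j_z}-1)^2\,d\mu\,\nu(dz)<\infty .
\end{equation}
Let $\phi$ be smooth, and let $\zeta$ be bounded with $|\delta_z\zeta|\leq C|z|$ for $\nu$-a.e.\ $z$. Then
\begin{equation}\label{parts}
\int\zeta\,\I\phi\,d\mu=\frac12\iint\delta_z\phi\,\big(\zeta-\zeta(\cdot+z)j_z\big)\,d\mu\,\nu(dz).
\end{equation}
The last factor is bounded by $C(1\wedge|z|+|\sqrt{j_z}-1|)(1+\sqrt{j_z})$. By~\eqref{hell} and the symmetry of $\nu$, the right-hand side is therefore bounded by $C_\zeta[\phi]$, whether or not $\phi$ is smooth.

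\begin{lema}\label{tangent}
Let $\phi_n$ be smooth, uniformly Lipschitz, and tend to $0$ uniformly. Then $b\cdot D\phi_n\rightharpoonup0$ in $L^2(\mu)$.
\end{lema}

\pf{Proof}
Let $\zeta$ be smooth. Integrating by parts against smooth functions, we see that $D_E(\zeta\phi_n)\rightharpoonup0$ in $L^2(\mu)$. By dominated convergence, $[\zeta\phi_n]\to0$. Hence
\[
\int b\cdot D(\zeta\phi_n)\,d\mu=\int\cL(\zeta\phi_n)\,d\mu=-\int D_E(\zeta\phi_n)\cdot h_E\,d\mu+O([\zeta\phi_n])\to0 .
\]
The result follows, since smooth functions are dense in $L^2(\mu)$.
\qed

\medskip

We now differentiate~\eqref{ergodic}. For $x\in\cD$ and a.e.\ $y\in B_r(x)$, Taylor's formula gives
\begin{equation}\label{taylor}
\cL v(y)-b(x)\cdot p(y)=H(y,p(x))-V(y)-c-b(x)\cdot p(x)+O(r^2K_r(x)^2).
\end{equation}
Convolving with $D\gamma_r$ and $D^2\gamma_r$, we obtain on $\cD$
\begin{equation}\label{diff}
\begin{gathered}
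|p_r-p|\leq rK_r,\qquad|D^2v_r|\leq CK_r,\\
|Lp_r-H_x(\cdot,p)+DV|\leq CrK_r^2,\qquad|LD^2v_r|\leq CK_r^2 .
\end{gathered}
\end{equation}
Let $\Phi''(s)=(1+s^2)^{-3/4}$, so that $\Phi'$ is bounded. For smooth $w$, the identity $\int L\Phi(w)\,d\mu=0$ gives the Bernstein-type estimate
\begin{equation}\label{energy}
\int(1+w^2)^{-3/4}\Big(|D_Ew|^2+\int1\wedge|\delta_zw|^2\,\nu(dz)\Big)d\mu\leq C\int|Lw|\,d\mu .
\end{equation}
We apply it to the entries of $D^2v_r$. By~\eqref{Kr}, \eqref{diff} and H\"older's inequality, $D^2v_r$ is bounded in $L^2(\mu)$ and $D_ED^2v_r$ is bounded in $L^{8/7}(\mu)$.

We fix a sequence $r\to0$ along which both converge weakly. Then $Dp_r$ and $Db_r$ converge weakly in $L^2(\mu)$. Also $D_E^2p_r$, $\cL p_r$ and $\I p_r$ converge weakly in $L^1(\mu)$. \textsl{We denote these limits by the same symbols without the index $r$.} With the derivatives of $H$ taken at $(x,p(x))$, we have $\mu$-a.e.
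\begin{equation}\label{EL}
Db=H_{pp}Dp+H_{px},\qquad\Delta_Ep+\I p=Dp\;b+H_x-DV .
\end{equation}

The next lemma says that these weak derivatives are local in the direction $b$. For Lipschitz functions, statements of this kind belong to the theory of Alberti and Marchese~\cite{AM}. Here we only have~\eqref{Kr}.

\begin{lema}\label{chain}
Let $g_0=0$, $g_1,\dots,g_n\in\R^d$, $\mu'=\min_i\mu(\cdot+g_i)$, and let $F$ be smooth. Write $x_i=x+g_i$. For $\mu'$-a.e.\ $x$ in $Z=\{x:F(b(x_0),\dots,b(x_n))=0\}$, we have
\[
\sum_i\partial_iF(b(x_0),\dots,b(x_n))\cdot Db(x_i)b(x)=0 .
\]
\end{lema}

\pf{Proof}
Let $\phi_r=F(b_r(\cdot+g_0),\dots,b_r(\cdot+g_n))$. The above expression is the weak limit of $b\cdot D\phi_r$ in $L^2(\mu')$. The functions $k_r=\sum_iK_{2r}(\cdot+g_i)$ are bounded in $L^2(\mu')$, and for $x\in Z$
\[
r^{-1}|\phi_r|+|D\phi_r|\leq Ck_r(x)\quad\mbox{on }B_r(x).
\]
Fix $N$. Take a smooth cutoff $\psi_r$ with $|D\psi_r|\leq C/r$, equal to $1$ near $Z\cap\{k_r\leq N\}$ and supported within distance $r/2$ of this set. Then $\psi_r\phi_r$ is $CN$-Lipschitz and tends to $0$ uniformly, so Lemma~\ref{tangent} applies to it. Finally,
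\[
\int_Z|D\phi_r-D(\psi_r\phi_r)|\,d\mu'\leq C\int_{\{k_r>N\}}k_r\,d\mu'\leq C/N,
\]
and we let $N\to\infty$.
\qed

\medskip

We apply the lemma to the coordinates of $(1,b(x_0))\wedge\dots\wedge(1,b(x_n))$. For $\mu'$-a.e.\ $x$ we obtain the following statement. Assume that $b(x_1),\dots,b(x_n)$ are affinely independent, and that $b(x)$ lies in their affine hull $Y$, with barycentric coordinates $\lambda_i$. Then
\begin{equation}\label{quadratic}
\xi\cdot Db(x)b(x)=\sum_{i=1}^n\lambda_i\,\xi\cdot Db(x_i)b(x)\quad\mbox{for every $\xi$ normal to }Y .
\end{equation}
For fixed $x_1,\dots,x_n$, the right-hand side is a polynomial in $b(x)$.

\begin{lema}\label{jumps}
Assume (G2), and set $\I b=\I p+\I a$. For $\mu$-a.e.\ $x$, we have $\xi\cdot\I b(x)=0$ for every $\xi$ such that $\xi\cdot b$ is constant on $(x+G)\cap\cD$.
\end{lema}

\pf{Proof}
Let $\Pi(x)$ be the orthogonal projection onto the space of such vectors $\xi$. It is invariant under $G$. We may thus use~\eqref{parts} with $\phi=b_r$ and $\zeta=\Pi\zeta_0$, where $\zeta_0$ is a smooth vector field. We have $|\delta_zb_r|\leq C|z|K_{2\max(r,|z|)}$ on $\cD$. By~\eqref{Kr} and dominated convergence in $z$, $[b_r-b]\to0$. In the limit, the right-hand side of~\eqref{parts} vanishes, because $\Pi\,\delta_zb=0$. Hence $\Pi\,\I b=0$.
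\qed

\medskip

Suppose now that $A\neq0$, and call \textsl{leaves} the translates of $E$ in $\R^d$. Since $h_E\in L^2(\mu)$, the measure $\mu$ disintegrates over the leaves into densities $f$ with $\sqrt f\in H^1_{loc}$. ``Almost every leaf'' refers to this disintegration.

Let $w$ be defined a.e.\ on a measurable subset $Z$ of a leaf. We say that $w$ is \textsl{tame} if, for every $R>0$,
\[
\lim_{N\to\infty}\limsup_{s\to0}\big|\{x\in Z\cap(Z-s\tau)\cap B_R:\ |\delta_{s\tau}w(x)|>N|s|^{1/2}\}\big|=0 .
\]
A smooth function of finitely many tame functions is tame.

\begin{lema}\label{leaves}
Assume $A\neq0$. On almost every leaf, along almost every coordinate line, $f$ is continuous, and $p$ and $D_Ep$ are locally absolutely continuous on $\{f>0\}$, up to null sets. Their derivatives are given by $D_Ep$ and $D_E^2p$. In particular, $p$ and $D_Ep$ are tame on $\{f>0\}$. If $\nu=0$, so is $D^2_Ep$.
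\end{lema}

\pf{Proof}
By Mazur's lemma, convex combinations of $(p_r,D_Ep_r,D_E^2p_r)$ converge to $(p,D_Ep,D_E^2p)$ in $L^1(\mu)$, with summable errors. They therefore converge in $L^1_{loc}(\{f>0\})$ on almost every line. This proves all the claims but the last one.

Let $\nu=0$. By~\eqref{Kr}, \eqref{diff}, \eqref{energy} and Fatou's lemma, for almost every leaf and every ball in it, there is a subsequence along which
\[
f\,\Big(|D^2v_r|^2+\frac{|D_ED^2v_r|^2}{(1+|D^2v_r|)^{3/2}}+|LD^2v_r|\Big)
\]
is bounded in $L^1$ of the ball. The argument above identifies the weak limit of $D^2_Ep_r$ in $L^{8/7}(f)$ along this subsequence with $D_E^2p$.

Let $\psi_r=\zeta_0(x)\zeta_1(\sqrt f)\zeta_2(D^2v_r)$, where the $\zeta_i$ are smooth cutoffs: $\zeta_0$ is supported in the ball, $\zeta_1$ vanishes near $0$ and equals $1$ on $[1/N,\infty)$, and $\zeta_2$ has compact support and equals $1$ on the matrices of norm at most $N$. Then $\psi_r$ is bounded in $H^1$, and we may assume that $\psi_r\to\psi$ in $L^2$.

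Let $w_r$ be an entry of $D_Ep_r$. Since $\nu=0$,
\[
|\Delta_Ew_r|=|Lw_r+b\cdot Dw_r|\leq C|LD^2v_r|+C|D_ED^2v_r| .
\]
Thus the divergence and the curl of the compactly supported field $X_r=\psi_rD_Ew_r$ are bounded in $L^1$. Writing $X_r$ in terms of them by means of the gradient of the Newtonian kernel, we get $\|\delta_{s\tau}X_r\|_1\leq C|s|^{1/2}$. This estimate passes to the weak limit $\psi D_Ew$. Since $\psi\in H^1$ is tame, $D_Ew$ is tame on $\{\psi>0\}$. By Chebyshev's inequality, the $f$-measure of $\{\zeta_0=1,\ \psi=0\}$ is $O(N^{-2})$. We conclude by letting $N\to\infty$.
\qed

\subsection{Proof of the main result.}
We now compare the roughness of $V$ with the regularity of $v$ along the noise.

\pf{Proof of Theorem~\ref{main}}
Let $V$ be rough, with a unique Mather measure $\mu$. Such potentials are residual. By Theorem~\ref{criterion} and Proposition~\ref{limit}, it is enough to prove (ND).

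\step1{The case $A\neq0$: a relation between $DV$ and $Dv$.}
Consider a leaf on which Lemma~\ref{leaves} holds, on which~\eqref{EL} and, under (G2), Lemma~\ref{jumps} hold a.e.\ in $\{f>0\}$, and on which~\eqref{quadratic} holds for almost all tuples of points of $\{f>0\}$. By Fubini's theorem, almost every leaf is of this kind. We claim that, for every affine hyperplane $P$, the set
\[
Z=\{x\mbox{ in the leaf}:\ f(x)>0,\ b((x+G)\cap\cD)\subset P\}
\]
has measure zero.

Assume the contrary, and let $\xi$ be a unit normal to $P$. Since $\xi\cdot b$ is constant a.e.\ on $Z$, its first and second derivatives along the coordinate lines vanish a.e.\ on $Z$. So $\xi\cdot\Delta_Eb=0$ there. Under (G1), $\I p=0$, and $\Delta_Eb-H_{pp}\Delta_Ep$ is a smooth function of $(x,p,D_Ep)$. Under (G2), $b=p+a$, and $\xi\cdot\I b=0$ on $Z$ by Lemma~\ref{jumps}. In both cases, \eqref{EL} gives
\begin{equation}\label{relation}
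\xi\cdot H_{pp}DV=\xi\cdot Db\;b+\Psi(x,p,D_Ep)\quad\mbox{a.e.\ on }Z,
\end{equation}
where $\Psi$ is smooth. Under (G2), $\Psi$ does not depend on $D_Ep$.

Let $Y\subset P$ be an affine subspace of minimal dimension such that $Z\cap\{b\in Y\}$ has positive measure. We replace $Z$ by a bounded part of this set with positive measure. By minimality, the values of $b$ at almost every $(1+\dim Y)$-tuple of points of $Z$ are affinely independent. We fix such a tuple for which~\eqref{quadratic} holds for a.e.\ $x\in Z$. Then $\xi\cdot Db\,b$ is a polynomial in $b$ on $Z$, and we absorb it in $\Psi$.

\step2{The case $A\neq0$: conclusion.}
We differentiate the resulting identity along the lines of direction $\tau$. Almost everywhere on $Z$, we find that $H_{pp}\xi\cdot D^2V\tau$ is a smooth function of $(x,DV,p,D_Ep,D^2_Ep)$, where the last argument is absent under (G2). By Lemma~\ref{leaves}, this function is tame on $Z$.

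The vector $H_{pp}\xi$ is tame as well, and its length is at least $\theta$. Moreover $|Z\setminus(Z-s\tau)|\to0$ as $s\to0$. Let $\xi_x$ be the unit vector in the direction of $H_{pp}(x,p(x))\xi$. It follows that
\[
\int_Z\nu_k\{z:\ |\xi_x\cdot\delta_z(D^2V\tau)(x)|>k^{-1/3}\}\,dx\to0 .
\]
This contradicts~\eqref{rough} and proves the claim of Step 1.

We now choose successively $d+1$ points $x_i$ in $\{f>0\}$. By the claim, almost every choice increases the dimension of the affine hull of the sets $b((x_i+G)\cap\cD)$, until this hull is $\R^d$. Hence, for a.e.\ $e\in E^{d+1}$,
\[
\mu(\cN(e))\geq\mu\{x:\ f(x+e_i)>0\mbox{ for all }i\}.
\]
The right-hand side tends to $1$ as $e\to0$, by continuity of translations in $L^1_{loc}$. This proves (ND).

\step3{The case $A=0$: a relation between $DV$ and $Dv$.}
Here (G2) holds. Assume by contradiction that $\mu(\cN(0))=0$. The elements $g\in G$ such that $\mu(\cdot+g)$ is equivalent to $\mu$ form a subgroup $G_0$, which contains $\nu$-a.e.\ $z$. Let $G_1\subset G_0$ be a countable subgroup which is dense in $G$.

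For $\mu$-a.e.\ $x$ we have $x+G_1\subset\cD$. The affine hull $Y_x$ of $b(x+G_1)$ is not $\R^d$, and by continuity it contains $b((x+G)\cap\cD)$. We choose measurably a unit normal $\xi_x$ to $Y_x$ and an affine basis of $Y_x$ in $b(x+G_1)$. As in Step 1, \eqref{EL}, Lemma~\ref{jumps} and~\eqref{quadratic} give a smooth function $\Psi_x$, depending measurably on $x$, with the following property. For every $g\in G_0$ and $\mu$-a.e.\ $x$,
\begin{equation}\label{relation2}
\xi_x\cdot DV(y)=\Psi_x(y,p(y))\quad\mbox{at }y=x+g .
\end{equation}

\step4{The case $A=0$: conclusion.}
By the choice of $\tau$ and~\eqref{hell}, there are nonzero vectors $h=h_k\in G_0$ such that
\[
|h|+\|\mu(\cdot+h)-\mu\|_{TV}+\big\||h|^{-1}\delta_hDV-D^2V\tau\big\|_\infty\leq1/k .
\]
We draw $(x,z)$ according to $\mu\otimes\nu_k$. We write $X_k=O_P(a_k)$ if $X_k/a_k$ is bounded in probability as $k\to\infty$. By~\eqref{hell} and $\nu_k\leq k^{-2}\nu$, the laws of $x+h$, $x+z$ and $x+z+h$ tend to $\mu$ in total variation. By~\eqref{Kr}, $K_{r_k}=O_P(1)$ at $x$ and at these three points, for any radii $r_k$. In particular
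\begin{equation}\label{first}
\delta_hp(x),\ \delta_hp(x+z)=O_P(|h|),\qquad\delta_zp(x)=O_P(1/k).
\end{equation}

Let $r=k^{-1/2}|h|$ and $w=|h|^{-1}\delta_hp_r$. This function is the convolution of $v$ with a kernel supported in $B_{2|h|}$, whose $L^1$ norm is at most $C/(r|h|)$. By~\eqref{taylor}, $|Lw|\leq Ck^{1/2}K_{2|h|}^2$. We also have $|w|\leq CK_{2|h|}$. Thus~\eqref{energy} and $\nu_k\leq k^{-2}\nu$ give $\delta_zw(x)=O_P(k^{-3/4})$. Since $|p-p_r|\leq rK_r$, we obtain
\begin{equation}\label{second}
\delta_z\delta_hp(x)=O_P(k^{-1/2}|h|).
\end{equation}

We apply $\delta_z\delta_h$ to~\eqref{relation2}, which holds almost surely at the four points involved. By Taylor's formula, the difference $\delta_h$ of its right-hand side at $y$ is $D\Psi_x(y,p(y))(h,\delta_hp(y))+O_P(|h|^2)$, for $y=x$ and $y=x+z$. By~\eqref{first} and~\eqref{second}, these two values differ by $O_P(k^{-1/2}|h|)$. Hence
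\[
\xi_x\cdot\delta_z(D^2V\tau)(x)=O_P(k^{-1/2}),
\]
which contradicts~\eqref{rough}. The proof is complete.
\qed

\medskip

When only one direction is degenerate, roughness is not needed.

\begin{cor}\label{corank}
Let $d\geq2$, let $A$ have rank $d-1$, and let $H=\frac12|p|^2+a\cdot p$ with $a\in\R^d$. Then the smooth exponentially stable potentials form an open and dense subset of $C^\infty(\T^d)$.
\end{cor}

\pf{Proof}
Let $\xi$ be a unit normal to $E$. By Thom's transversality theorem, for a residual set of $V\in C^\infty$, the Mather measure is unique and the functions $\partial_\tau^j\partial_\xi V$, $1\leq j\leq d+1$, have no common zero. By the definition of $\cN(e)$, we need the claim of Step 1 above only for hyperplanes parallel to $E$.

If it fails, \eqref{relation} reads $\partial_\xi V=\xi\cdot Db\,b$ a.e.\ on $Z$. Lemma~\ref{chain}, applied to $\xi\cdot(b(x_0)-b(x_1))$, gives $\partial_\xi V(x)=\xi\cdot Db(x_1)b(x)$ for a.e.\ $(x,x_1)\in Z^2$. The linear form $\xi\cdot Db(x_1)$ vanishes on $E$ for a.e.\ $x_1\in Z$, and $\xi\cdot b$ is constant on $Z$. Thus $\partial_\xi V$ is constant a.e.\ on $Z$. This is impossible, since its level sets are discrete on each line of direction $\tau$.
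\qed

\appendix
\section{}

We prove here the two technical lemmas used above. The first one is a quantitative variant of the results of Gennaioli and Rindler~\cite{GR} on concentrating sequences with constrained divergence, and the use of the heat flow comes from their paper. The divergence of a matrix field is taken row by row, in all the variables $(t,x)$.

\begin{lema}\label{heat}
Let $\varphi$ be a concave, positively $1$-homogeneous function on the square matrices of size $d+1$, such that $F$ is invertible whenever $\varphi(F)>0$. For all $\alpha,M>0$ there is $R>0$ with the following property. If $T\geq1$ and $F$ is a smooth matrix field on $\T^d\times\R/T\Z$ with $\sup_t\int|F|\,dx+\av{|\dv F|}\leq M$, then
\[
\av{(\varphi(F)-R)_+}\leq\av{\varphi(F)_-}+\alpha .
\]
\end{lema}

\pf{Proof}
Consider the vector $Y=(F,\dv F,1)$, for which $\av{|Y|}\leq M+1$, and view $\varphi$ as a function of $Y$. Let $\eta=\alpha/(5M+5)$. We average the functions $(\varphi-\eta|Y|)_\pm$ over rotations of $Y$, with a smooth weight supported close to the identity. We obtain $1$-homogeneous functions $\Phi_\pm\geq0$, smooth outside the origin, such that $\Phi_-$ is convex, $\Phi_+-\Phi_-$ is concave, and
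\[
\Phi_+\geq\varphi-2\eta|Y|,\qquad\Phi_-\leq\varphi_-+2\eta|Y|,\qquad\operatorname{supp}\Phi_+\subset\{\varphi\geq\eta|Y|/2\}.
\]

Let $Y^s=(F^s,\dv F^s,1)$ be the solution at time $s$ of the heat equation in $(t,x)$ with initial datum $Y$. For every function $\Psi$ which is smooth outside the origin,
\begin{equation}\label{heatid}
\av{\Psi(Y)}-\av{\Psi(Y^1)}=\int_0^1\av{D^2\Psi(Y^s)[\nabla Y^s,\nabla Y^s]}\,ds .
\end{equation}
Write $Y^s=a\,\omega$ with $a=|Y^s|$ and $\omega=(\omega_1,\omega_2,\omega_3)$. Taking $\Psi=|\cdot|$, we get
\begin{equation}\label{angle}
\int_0^1\av{a|\nabla\omega|^2}\,ds\leq M+1 .
\end{equation}
We have $\omega_1\nabla a+a\dv\omega_1=a\,\omega_2$. When $Y^s\in\operatorname{supp}\Phi_+$, the matrix $\omega_1$ lies in a compact set of invertible matrices. Therefore
\begin{equation}\label{radial}
|\nabla Y^s|^2/a\leq C_\eta\,a\,(1+|\nabla\omega|^2)\quad\mbox{when }Y^s\in\operatorname{supp}\Phi_+ .
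\end{equation}

Let $0\leq\Theta\leq1$ be smooth, equal to $0$ on $(-\infty,N]$ and to $1$ on $[2N,\infty)$, with $|\Theta'|+|\Theta''|\leq C/N$. The function $\Psi=\Phi_+\,\Theta(\log|Y|)$ satisfies
\[
D^2\Psi\leq D^2\Phi_-+\frac{C_\eta}{N|Y|}\one_{\operatorname{supp}\Phi_+}I .
\]
We have $|F^1|\leq CM$ everywhere, and $|Y|\leq C_\eta|F|$ on $\operatorname{supp}\Phi_+$. So $\Psi(Y^1)=0$ when $N$ is large in terms of $\eta$ and $M$. Using~\eqref{heatid} for $\Psi$ and for $\Phi_-$, together with~\eqref{angle} and~\eqref{radial}, we obtain
\[
\av{\Psi(Y)}\leq\av{\Phi_-(Y)}+C_\eta(M+1)/N .
\]
We choose $N$ such that the last term is at most $\alpha/5$, and then $R$ such that $\varphi(F)>R$ implies $|Y|\geq e^{2N}$. Then $(\varphi(F)-R)_+\leq\Psi(Y)+2\eta|Y|$, and the result follows.
\qed

\begin{lema}\label{roughlemma}
Let $\tau$ be a unit vector, and let $\nu_k$ be probability measures on $\bar B_{1/k}$ whose atoms have mass at most $k^{-2}$. Then rough potentials are residual in $C^2(\T^d)$.
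\end{lema}

\pf{Proof}
Fix a basis $\omega_1,\dots,\omega_d$ of unit vectors with $\omega_l\cdot\tau\neq0$. For $n_l\in\Z^d$ with direction $\hat n_l$ close to $\omega_l$, set
\[
\phi(x)=-\sum_l\frac{\cos(2\pi n_l\cdot x)}{4\pi^2|n_l|^2}.
\]
Then $\|\phi\|_{C^2}\leq C$. For $|\xi|=1$ we have $\xi\cdot D^2\phi\,\tau=\sum_l\alpha_l\cos(2\pi n_l\cdot x)$, where $\alpha_l=(\hat n_l\cdot\tau)(\hat n_l\cdot\xi)$ and $\sum_l\alpha_l^2\geq c_1>0$.

Let $k$ be large. By Wiener's lemma, the means of $|\hat\nu_k(n)|^2$ and $|\hat\nu_k(2n)|^2$ over a sufficiently large cube of $\Z^d$ are at most $2k^{-2}$, whatever the position of the cube. We draw the $n_l$ independently in such cubes, placed far away in the directions $\omega_l$. For some choice, $\hat\nu_k$ is $O(1/k)$ at all the points $n_l$, $2n_l$ and $n_l\pm n_m$, $l\neq m$.

For all $x$ and $\xi$, the variance of $z\mapsto\xi\cdot D^2\phi(x+z)\tau$ under $\nu_k$ is then $\frac12\sum_l\alpha_l^2+O(1/k)\geq c_1/4$. This function is bounded by $d$. Hence there is $c_0>0$, independent of $k$, $x$ and $\xi$, such that
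\[
\nu_k\{z:\ |\xi\cdot\delta_z(D^2\phi\,\tau)(x)|\geq c_0\}\geq c_0 .
\]

If $V_0$ is smooth and $k$ is large, it follows that~\eqref{rough} holds for this $k$ in a $C^2$ neighborhood of $V_0+k^{-1/4}\phi$. Thus, for every $k_0$, the potentials which satisfy~\eqref{rough} for some $k\geq k_0$ contain an open and dense set. This proves the lemma.
\qed

\begin{thebibliography}{00}

\bibitem{AM} Alberti, G. and Marchese, A. {\em On the differentiability of Lipschitz functions with respect to measures in the Euclidean space.} Geom. Funct. Anal. 26 (2016), 1--66.

\bibitem{BCCI} Barles, G., Chasseigne, E., Ciomaga, A. and Imbert, C. {\em Large time behavior of periodic viscosity solutions for uniformly parabolic integro-differential equations.} Calc. Var. Partial Differential Equations 50 (2014), 283--304.

\bibitem{BI} Barles, G. and Imbert, C. {\em Second-order elliptic integro-differential equations: viscosity solutions' theory revisited.} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008), 567--585.

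\bibitem{BKLT} Barles, G., Koike, S., Ley, O. and Topp, E. {\em Regularity results and large time behavior for integro-differential equations with coercive Hamiltonians.} Calc. Var. Partial Differential Equations 54 (2015), 539--572.

\bibitem{BLT} Barles, G., Ley, O. and Topp, E. {\em Lipschitz regularity for integro-differential equations with coercive Hamiltonians and application to large time behavior.} Nonlinearity 30 (2017), 703--734.

\bibitem{BS1} Barles, G. and Souganidis, P.E. {\em On the large time behavior of solutions of Hamilton-Jacobi equations.} SIAM J. Math. Anal. 31 (2000), 925--939.

\bibitem{BS2} Barles, G. and Souganidis, P.E. {\em Space-time periodic solutions and long-time behavior of solutions to quasi-linear parabolic equations.} SIAM J. Math. Anal. 32 (2001), 1311--1323.

\bibitem{CGMT} Cagnetti, F., Gomes, D., Mitake, H. and Tran, H.V. {\em A new method for large time behavior of degenerate viscous Hamilton-Jacobi equations with convex Hamiltonians.} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 183--200.

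\bibitem{CZ} Chen, Q. and Zhu, Z.-X. {\em Hyperbolic periodic orbits and optimal $1/t$ convergence of the Lax-Oleinik semigroup.} Preprint, arXiv:2611.03505.

\bibitem{DPR} De Philippis, G. and Rindler, F. {\em On the structure of $\mathcal A$-free measures and applications.} Ann. of Math. 184 (2016), 1017--1039.

\bibitem{DL} DiPerna, R.J. and Lions, P.-L. {\em Ordinary differential equations, transport theory and Sobolev spaces.} Invent. Math. 98 (1989), 511--547.

\bibitem{DST} Du, J., Su, X. and Thieullen, P. {\em $C^2$-generic periodicity and hyperbolicity of Aubry sets.} Preprint, arXiv:2612.20702.

\bibitem{Evans} Evans, L.C. {\em Adjoint and compensated compactness methods for Hamilton-Jacobi PDE.} Arch. Ration. Mech. Anal. 197 (2010), 1053--1088.

\bibitem{EG} Evans, L.C. and Gomes, D. {\em Effective Hamiltonians and averaging for Hamiltonian dynamics I.} Arch. Ration. Mech. Anal. 157 (2001), 1--33.

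\bibitem{Fathi} Fathi, A. {\em Sur la convergence du semi-groupe de Lax-Oleinik.} C. R. Acad. Sci. Paris S\'er. I Math. 327 (1998), 267--270.

\bibitem{GR} Gennaioli, L. and Rindler, F. {\em Concentration phenomena and the Vanishing Mass Conjecture.} Preprint, arXiv:2608.20899.

\bibitem{Gomes} Gomes, D. {\em A stochastic analogue of Aubry-Mather theory.} Nonlinearity 15 (2002), 581--603.

\bibitem{ISM} Iturriaga, R. and S\'anchez-Morgado, H. {\em Hyperbolicity and exponential convergence of the Lax-Oleinik semigroup.} J. Differential Equations 246 (2009), 1744--1753.

\bibitem{Kom} Komorn\'\i k, J. {\em Asymptotic periodicity of the iterates of weakly constrictive Markov operators.} T\^ohoku Math. J. 38 (1986), 15--27.

\bibitem{LY} Lasota, A. and Yorke, J.A. {\em On the existence of invariant measures for piecewise monotonic transformations.} Trans. Amer. Math. Soc. 186 (1973), 481--488.

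\bibitem{LN} Ley, O. and Nguyen, V.D. {\em Large time behavior for some nonlinear degenerate parabolic equations.} J. Math. Pures Appl. 102 (2014), 293--314.

\bibitem{LPT} Lions, P.-L., Perthame, B. and Tadmor, E. {\em A kinetic formulation of multidimensional scalar conservation laws and related equations.} J. Amer. Math. Soc. 7 (1994), 169--191.

\bibitem{Mane} Ma\~n\'e, R. {\em Generic properties and problems of minimizing measures of Lagrangian systems.} Nonlinearity 9 (1996), 273--310.

\bibitem{MT} Mitake, H. and Tran, H.V. {\em Selection problems for a discount degenerate viscous Hamilton-Jacobi equation.} Adv. Math. 306 (2017), 684--703.

\bibitem{Murat} Murat, F. {\em L'injection du c\^one positif de $H^{-1}$ dans $W^{-1,q}$ est compacte pour tout $q<2$.} J. Math. Pures Appl. 60 (1981), 309--322.

\bibitem{Porretta} Porretta, A. {\em Decay rates of convergence for Fokker-Planck equations with confining drift.} arXiv:2210.11090.

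\bibitem{PR} Porretta, A. and Redaelli, D.F. {\em Hypocoercivity estimates via maximum principle in short and long time scales.} Preprint, arXiv:2611.26851.

\end{thebibliography}
\end{document}
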